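\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[Maximal fluctuations in periodic graphs]{Maximal fluctuations around the Wulff shape in periodic graphs: the sharp $n^{1-2/(3d)}$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far an edge-isoperimetric set in a periodic graph of dimension $d\ge3$ can be from the Wulff shape. In every such graph, a minimizer with $n$ vertices differs from a translate of the Wulff set in $O(n^{1-2/(3d)})$ vertices. The exponent is attained in $\Z^d$ with the edges of one direction subdivided. In particular, the $n^{3/4}$ law does not extend to all three-dimensional crystals, and the best general law is $n^{7/9}$. We also show that minimizers coincide with slightly deformed Wulff polytopes up to a number of vertices of surface order.
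\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$. By a \emph{periodic graph} we mean a connected graph with finite degrees whose vertex set $X$ is a locally finite subset of $\R^d$, and whose vertices and edges are invariant under $\Z^d$. Multiple edges are allowed. Up to a linear change of variables, this covers every connected crystal structure with attractive bonds of finite range and commensurable strengths, such as the FCC, BCC, HCP and diamond lattices. For $A\subset X$, let $\Theta(A)$ be the set of oriented edges from $A$ to $X\setminus A$, and let $P(A):=\#\Theta(A)$. We study the edge-isoperimetric problem
\[
EIP(n):=\min\{P(A): A\subset X,\ \#A=n\},
\]
whose solutions are called \emph{minimizers}.

The macroscopic behavior of minimizers is governed by the surface tension
\begin{equation}\label{cell}
\varphi(\nu):=\min\Big\{\frac12\sum\nolimits'|u(y)-u(x)| \ :\ u:X\to\R,\ \ u(x)-\nu\cdot x\text{ is $\Z^d$-periodic}\Big\},
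\end{equation}
where $\sum'$ runs over the oriented edges $(x,y)$ with $x\in[0,1)^d$. Its Wulff shape $W:=\{\xi:\xi\cdot\nu\le\varphi(\nu)\text{ for all }\nu\}$ is a polytope. For this formula and for the convergence of rescaled minimizers to $W$, in various degrees of generality, see \cite{Pansu,AFS,BE,CK,CKL}. Let $\theta$ be the number of vertices in $[0,1)^d$. We define the length $\ell=\ell(n)$ and the Wulff set $W_n$ by
\[
n=\theta|W|\ell^d,\qquad W_n:=X\cap\ell W.
\]
Our main result gives the optimal rate for this convergence in the class of all periodic graphs.

\begin{theorem}\label{main}
Let $d\ge3$.
\begin{itemize}
\item[(i)] For every periodic graph in $\R^d$ there is a constant $C$ such that every minimizer $A$ with $n$ vertices satisfies
\[
\min_{a\in\Z^d}\#\big((A-a)\triangle W_n\big)\le C\,n^{1-\frac{2}{3d}}.
\]
\item[(ii)] Consider the graph obtained from $\Z^d$ by inserting a vertex at the midpoint of each edge parallel to $\e_1$. There are $c>0$ and infinitely many $n$ such that \emph{every} minimizer $A$ with $n$ vertices satisfies
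\[
\min_{a\in\Z^d}\#\big((A-a)\triangle W_n\big)\ge c\,n^{1-\frac{2}{3d}}.
\]
\end{itemize}
\end{theorem}

The proof also identifies the source of the fluctuations. Beyond surface order, they consist only of parallel displacements of entire facets.

\begin{theorem}\label{structure}
In every periodic graph in $\R^d$, $d\ge3$, one has $EIP(n)=d|W|\ell^{d-1}+O(\ell^{d-2})$. After a translation, every minimizer $A$ with $n$ vertices satisfies $\#(A\triangle(X\cap K))=O(\ell^{d-1})$ for a polytope $K$ obtained from $\ell W$ by translating each facet hyperplane by $O(\ell^{1/3})$.
\end{theorem}

Fluctuation laws go back to the $n^{3/4}$ law of Schmidt \cite{Schmidt} for the triangular lattice; see also \cite{MPS,DPS}. Mainini, Piovano, Schmidt and Stefanelli \cite{MPSS} found the same exponent in $\Z^3$. Mainini and Schmidt \cite{MS}, whose paper is our starting point, proved that the sharp exponent in $\Z^d$ is $(d-1+2^{1-d})/d$. These results rest on an explicit nested family of minimizers, and such families need not exist in other graphs \cite{SS}. Cicalese and Leonardi \cite{CL} introduced a general method based on the quantitative Wulff inequality. It requires a quantitative comparison between the discrete and the continuum energy, and it leads to the exponent $1-1/(2d)$. For Cayley graphs of virtually abelian groups, Mukherjee \cite{Mukherjee} recently proved a stability estimate whose error term is of order $n^{1-1/(4d)}$. The question of fluctuation estimates for three-dimensional lattices other than $\Z^3$ is raised in \cite{CKL}. For a planar model with a substrate, Friedrich, Kreutz and Stefanelli \cite{FKS} showed that the law depends on whether the bond strengths are commensurable. We do not treat incommensurable strengths.

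For $d=3,4,5,6,\dots$ the exponents in Theorem \ref{main} are
\[
\frac79,\ \ \frac56,\ \ \frac{13}{15},\ \ \frac89,\ \dots,\qquad\text{compared with}\qquad \frac34,\ \ \frac{25}{32},\ \ \frac{13}{16},\ \ \frac{161}{192},\ \dots\quad\text{in }\Z^d.
\]
Thus a particular graph may fluctuate less than the bound in (i) allows, but the law of \cite{MS} is not universal in any dimension $d\ge3$. On the other hand, no periodic graph in these dimensions reaches the exponent $1-1/(2d)$.

Here is an informal explanation of the exponent. Displace the facets of $\ell W$ by about $\delta$, keeping the volume fixed to first order. The volume then drops by about $\delta^2\ell^{d-2}$. The same volume can be removed instead by shrinking the outermost layer of one facet by a width of about $\delta^2$. To leading order the two operations save the same perimeter, and at the next order the second is better by $\delta^4\ell^{d-4}$. In $\Z^d$ this comparison is the mechanism behind \cite{MPSS,MS}. In a general graph, the $(d-2)$-dimensional faces of the crystal carry an energy of their own, a line tension, and the deformation can lower it by $\delta\ell^{d-3}$. The two effects balance at $\delta\sim\ell^{1/3}$.

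To make this rigorous, we must compute perimeters with error $O(\delta\ell^{d-3})$ without knowing any minimizer. We do so with discrete calibrations built from the dual form of \eqref{cell}, for which see \cite{CK,Mukherjee}. The half-spaces that we use are plane-like ground states in the sense of \cite{CdL}. Closeness to a parallel polytope, as in Theorem \ref{structure}, is a discrete counterpart of a theorem of Figalli and Zhang \cite{FZ}, although our proof is different.

\subsection*{Plan of the paper}
Section \ref{sec:poly} introduces the comparison configurations and the calibrations. Theorem \ref{main}(ii) is established in Section \ref{sec:lower}. Section \ref{sec:upper} contains the upper bound and ends with the proofs of both theorems.

\section{Flows and discrete polytopes}\label{sec:poly}

Constants $C,c>0$ and implied constants depend only on the graph, unless indicated otherwise. In the lemmas $\ell$ is any sufficiently large number. We write $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. Recall that $P(A\cup B)+P(A\cap B)\le P(A)+P(B)$.

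Let $\Per$ denote the anisotropic perimeter with density $\varphi$. We use the quantitative Wulff inequality of Figalli, Maggi and Pratelli \cite{FMP}: if $\Omega\subset\R^d$ has finite perimeter and $|\Omega|=|rW|$, then
\begin{equation}\label{fmp}
\Per(\Omega)\ge d|W|r^{d-1}+c\,r^{-d-1}\min_{a\in\R^d}|\Omega\triangle(a+rW)|^2.
\end{equation}

A \emph{flow} is a function $f$ on oriented edges with $f(y,x)=-f(x,y)$ and $|f|\le1$. Let $\dv f(x)$ be the sum of $f$ over the edges starting at $x$, so that $\sum_S\dv f=\sum_{\Theta(S)}f$ for finite $S$. The \emph{excess} of a set $Z\subset X$ with respect to $f$ is
\[
D_f(Z):=\sum_{\Theta(Z)}(1-f)\ge0.
\]
A \emph{circulation} is a periodic flow with $\dv f=0$, and its \emph{mean} is $\langle f\rangle:=\frac12\sum'f(x,y)(y-x)$. Summation by parts gives
\[
\nu\cdot\langle f\rangle=\frac12\sum\nolimits'f(x,y)\big(u(y)-u(x)\big)
\]
for every $u$ admissible in \eqref{cell}. In particular $\langle f\rangle=\frac12\sum'f(x,y)\lfloor y\rfloor$. By linear programming duality, $\varphi(\nu)=\max_f\nu\cdot\langle f\rangle$. Hence $W$ is the set of all means. It is a polytope with rational vertices, and $0$ is an interior point because the graph is connected. If $u$ and $f$ are optimal for $\nu$, then
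\begin{equation}\label{slack}
f(x,y)=1\quad\text{whenever }u(x)<u(y).
\end{equation}

\begin{definition}[Half-spaces and islands]
A \emph{half-space} is a set $H=\{u\le t\}$, where $u$ is optimal in \eqref{cell} for some $\nu\ne0$. An \emph{island} on $H$ is any finite set $S\subset X\setminus H$. Its energy is $E(S):=P(S)-2e(S,H)$.
\end{definition}

\begin{lemma}\label{cut}
Let $H$ be a half-space.
\begin{itemize}
\item[(a)] If $S$ is an island on $H$ and $f$ is a flow with $f=1$ on $\Theta(H)$, then $E(S)=\sum_S\dv f+D_f(H\cup S)$.
\item[(b)] For finite $B$ one has $P(B)\ge P(B\cap H)+E(B\setminus H)$ and $E(B\setminus H)\ge0$.
\item[(c)] If $B$ is finite and $\#B\ge n$, then $EIP(n)\le P(B)+C$.
\end{itemize}
\end{lemma}

\begin{proof}
Each edge from $S$ to $H$ contributes $-1$ to both sides of (a), and each other edge of $\Theta(S)$ contributes $1$. The first inequality in (b) follows from $e(B\setminus H,B\cap H)\le e(B\setminus H,H)$. The second follows from (a) and \eqref{slack}. For (c), choose $\nu$ with rationally independent coordinates. Each level set of an optimal $u$ then has at most $\theta$ vertices, so $n\le\#(B\cap\{u\le t\})\le n+\theta$ for some $t$. Apply (b) and delete at most $\theta$ vertices.
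\end{proof}

Let $F_1,\dots,F_N$ be the facets of $W$, and let $\nu_i\in\Z^d$ be their primitive outer normals. Put
\[
\varphi_i:=\varphi(\nu_i),\qquad \sigma_i:=\mathcal H^{d-1}(F_i)/|\nu_i|\in\mathbb Q,
\]
and fix $\tau_i\in\Z^d$ with $\nu_i\cdot\tau_i=1$. A face of dimension $d-2$ is called a \emph{ridge}; it lies in exactly two facets. If $u$ is optimal for $\nu_i$, then so is $\lfloor u+t\rfloor$ for some $t$, by averaging over $t\in[0,1]$. We may therefore fix an optimal $u_i:X\to\Z$ for each $\nu_i$. Let $J$ be the largest increment of any $u_i$ along an edge.

\begin{definition}[Discrete polytopes]
Let $H_i(k):=\{u_i\le k\}$. The sets $\{u_i=k\}$ are called \emph{layers}. For $h\in\R^N$ put
\[
K(h):=\{x\in\R^d:\nu_i\cdot x\le h_i\text{ for all }i\},\qquad Q(h):=\bigcap_iH_i(h_i).
\]
\end{definition}

We write $\varphi=(\varphi_i)_i$, $\nu a=(\nu_i\cdot a)_i$ and $\mathbf 1=(1,\dots,1)$, so that $K(\ell\varphi+\nu a)=a+\ell W$. The linear form $L(h):=\sum_i\sigma_ih_i$ satisfies $L(\varphi)=d|W|$ and $L(\nu a)=0$. Hence each $h$ has a unique decomposition
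\[
h=\ell_h\varphi+\nu a_h+\eta_h,\qquad L(\eta_h)=0,\qquad \eta_h\perp\nu a\ \text{ for all }a\in\R^d.
\]
The three terms describe the size, position and deformation of $K(h)$.

The lattice $\Z^d\cap\nu_i^\perp$ has covolume $|\nu_i|$. Under this lattice a layer $\{u_i=k\}$ consists of $\theta$ orbits, and $\Theta(H_i(k))$ consists of $\varphi_i$ orbits. If $|h-\ell\varphi|\le c\ell$, only $O(\ell^{d-2})$ vertices of $Q(h)$ lie at bounded distance from two facet hyperplanes of $K(h)$. Therefore
\begin{gather}
\#Q(h)=\theta|K(h)|+O(\ell^{d-1}),\qquad P(Q(h))=\Per(K(h))+O(\ell^{d-2}),\label{count}\\
\#Q(h+\e_i)-\#Q(h)=\theta|K(h+\e_i)|-\theta|K(h)|+O(\ell^{d-2}).\label{count2}
\end{gather}

\begin{lemma}\label{poly}
{\rm(a)} For every sufficiently large constant $C_0$ there is $c>0$ such that, if $|h-\ell\varphi|\le\delta\le c\ell$ and $\ell'=\ell-C_0\delta$, then $K(h)=\ell'W+K(h-\ell'\varphi)$.

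{\rm(b)} There is a positively $2$-homogeneous function $q$ with $c|\eta|^2\le q(\eta)\le C|\eta|^2$ on the space of deformations such that, if $|\eta_h|\le c\ell_h$, then
\begin{align*}
|K(h)|&=|W|\ell_h^d-q(\eta_h)\ell_h^{d-2}+O(|\eta_h|^3\ell_h^{d-3}),\\
\Per(K(h))&=d|W|\ell_h^{d-1}-(d-2)q(\eta_h)\ell_h^{d-3}+O(|\eta_h|^3\ell_h^{d-4}).
\end{align*}
\end{lemma}

\begin{proof}
(a) The inclusion $\supset$ is clear. For small $\delta/\ell$, each vertex of $K(h)$ has the form $x=\ell p+O(\delta)$ with $p$ a vertex of $W$. The inequality $\nu_i\cdot(x-\ell'p)\le h_i-\ell'\varphi_i$ is immediate if $p\in F_i$. Otherwise it reads $C_0\delta\,\nu_i\cdot p\le C_0\delta\varphi_i+O(\delta)$, which holds for large $C_0$. Convexity gives the inclusion $\subset$.

(b) Fix $\eta=\eta_h$. By (a) and Minkowski's theorem on mixed volumes, $|K(\ell\varphi+\eta)|$ is a polynomial in $\ell$ for $\ell\ge C|\eta|$. The coefficient of $\ell^{d-k}$ is positively $k$-homogeneous in $\eta$ and is $O(|\eta|^k)$. The first two coefficients are $|W|$ and $L(\eta)=0$, and we call the third $-q(\eta)$. The derivative of this polynomial is the perimeter, which gives both expansions. As $\ell\to\infty$, the perimeter exceeds that of the Wulff shape of equal volume by $(q(\eta)+o(1))\ell^{d-3}$. The symmetric difference from any translate of that Wulff shape is at least $c|\eta|\ell^{d-1}$, since some facet is displaced by at least $c|\eta|$. So \eqref{fmp} yields $q(\eta)\ge c|\eta|^2$.
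\end{proof}

For finite $S\subset X$, let $S^\sharp$ be the union of the cells $z+[0,1)^d$, $z\in\Z^d$, all of whose vertices lie in $S$. By connectedness, only $O(P(S))$ vertices of $S$ are at bounded distance from $X\setminus S$. Hence the boundary of $S^\sharp$ has area $O(P(S))$, and
\begin{equation}\label{sharp}
0\le\#S-\theta|S^\sharp|\le CP(S),\qquad \#(S\cap\{u_i=k\})\le CP(S).
\end{equation}
For the second estimate, consider the last vertex of $S$ on each line $x+\Z\tau_i$.

Next we turn vector fields into flows. Fix a circulation $f_p$ of mean $p$ for each vertex $p$ of $W$. For a face $\Gamma$ of $W$, let $c_\Gamma$ and $f_\Gamma$ be the averages of $p$ and $f_p$ over the vertices of $\Gamma$. The barycentric subdivision of $W$ consists of the simplices spanned by $c_{\Gamma_0},\dots,c_{\Gamma_d}$, where $\Gamma_0\subset\dots\subset\Gamma_d=W$ and $\dim\Gamma_k=k$. Write $y\in W$ in barycentric coordinates and expand each $c_\Gamma$. This gives Lipschitz functions $\psi_p\ge0$ with $\sum_p\psi_p=1$ and $\sum_p\psi_p(y)p=y$. To a field $\xi:\R^d\to W$ we associate the flow
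\[
f^\xi(x,y):=\sum_p\psi_p\big(\xi(\tfrac{x+y}2)\big)f_p(x,y).
\]

\begin{lemma}\label{flux}
Let $\xi:\R^d\to W$ have Lipschitz constant $\Lambda$.
\begin{itemize}
\item[(a)] If $u_j(x)<u_j(y)$, then $1-f^\xi(x,y)\le C\big(\varphi_j-\nu_j\cdot\xi(\frac{x+y}2)\big)$.
\item[(b)] One has $|\dv f^\xi|\le C\Lambda$, and for every finite $S$,
\[
\sum_S\dv f^\xi=\int_{S^\sharp}\dv\xi+O(\Lambda P(S)).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{slack}, $1-f^\xi(x,y)\le2\sum_{p\notin F_j}\psi_p$, which gives (a). The pointwise bound in (b) follows from $\dv f_p=0$. By \eqref{sharp} we may thus sum over $X\cap S^\sharp$ instead of $S$.

Fix $p$, and put $\psi=\psi_p\circ\xi$, $v=\int_{S^\sharp}\nabla\psi$ and $\Psi(t)=\sum_{z\in\Z^d\cap S^\sharp}\psi(z+t)$. After cancellation, $\Psi(t+\e_k)-\Psi(t)$ has $O(P(S))$ terms, so its Lipschitz constant is $O(\Lambda P(S))$. Its mean over the face $\{t_k=0\}$ of the unit cube is $v_k$. Hence $\Psi(t+z)-\Psi(t)=z\cdot v+O(\Lambda P(S))$ for bounded $t$ and bounded $z\in\Z^d$. Pair each edge $(x,y)$ in $\sum'$ with the edge $(y-\lfloor y\rfloor,x-\lfloor y\rfloor)$. The contribution of $p$ to the sum in (b) becomes
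\[
\sum\nolimits'f_p(x,y)\Psi(\tfrac{x+y}2)=\frac12\sum\nolimits'f_p(x,y)\big[\Psi(\tfrac{x+y}2)-\Psi(\tfrac{x+y}2-\lfloor y\rfloor)\big]=p\cdot v+O(\Lambda P(S)).
\]
It remains to sum over $p$.
\end{proof}

Call an oriented edge \emph{$\Gamma$-free} if $f_\Gamma<1$ on it. By \eqref{slack}, $u_j$ does not increase along such an edge when $F_j\supset\Gamma$. The following partial converse will allow us to exploit the excess.

\begin{lemma}\label{path}
There is $J_0\in\mathbb N$ with the following property. Let $\Gamma$ be a proper face of $W$, and suppose that $u_j(x')\le u_j(x)-J_0$ for all $F_j\supset\Gamma$. Then there is a path of $\Gamma$-free edges from $x$ to $x'$ of length at most $C|x-x'|$.
\end{lemma}

\begin{proof}
We work in the finite graph $X/\Z^d$. The weights $1-f_\Gamma\ge0$ have equal incoming and outgoing sums at each vertex. So every free edge lies on a directed cycle of free edges. Every edge is free in at least one direction. Therefore any step which is not free can be replaced by the remainder of a free cycle through the reversed edge. It follows that the free edges form a strongly connected graph, and that the displacement vectors $z_1,\dots,z_m$ of the simple free cycles generate the group $\Z^d$.

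For each vertex $p$ of $W$, the function $f_p-f_\Gamma$ is divergence-free and is positive only on free edges. Decomposing it into cycles shows that $p-c_\Gamma$ is a nonnegative combination of the $z_k$. Thus the cone generated by the $z_k$ contains $\{v:\nu_j\cdot v\le0\text{ for all }F_j\supset\Gamma\}$.

Choose a free walk of bounded length from $x$ to a translate $x'-v$ of $x'$, $v\in\Z^d$, which visits all orbits of vertices. Given $T\in\mathbb N$, the vector $v-T\sum z_k$ lies in the cone if $J_0$ is large. Write it as a nonnegative combination of the $z_k$ with coefficients $O(|v|+T)$, and round these down. The remainder lies in a finite subset of $\Z^d$ which does not depend on $T$, so it is a bounded integer combination of the $z_k$. For a large fixed $T$ we obtain $v=\sum t_kz_k$ with integers $0\le t_k\le C|x-x'|$. Now insert $t_k$ copies of the $k$-th cycle into the walk.
\end{proof}

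We always choose these paths in a translation invariant way. For fixed $v\in\Z^d$, an edge then lies on at most $C|v|$ of the paths from $x$ to $x+v$, $x\in X$.

\section{Lower bound}\label{sec:lower}

In this section $X=\Z^d\cup(\Z^d+\frac12\e_1)$ is the graph of Theorem \ref{main}(ii). A circulation is constant on the edges of each direction, so $W=[-1,1]^d$. Moreover $\theta=2$.

Let $EIP^d$ denote the minimal edge perimeter in the ordinary lattice $\Z^d$. We recall from \cite{AB}, see also \cite[Section 2]{MS}, that for $0<k<b^{d-1}$ some minimizer in $\Z^d$ with $b^d-k$ points consists of $\{1,\dots,b\}^{d-1}\times\{1,\dots,b-1\}$ and a subset of $\{1,\dots,b\}^{d-1}\times\{b\}$. The Loomis--Whitney inequality in the top layer gives
\begin{equation}\label{daisy}
\begin{aligned}
\tfrac12EIP^d(b^d-k)&\ge b^{d-1}+(d-1)(b-1)b^{d-2}+(d-1)(b^{d-1}-k)^{\frac{d-2}{d-1}}\\
&\ge d\,b^{d-1}-(d-2)k/b-Ck^2/b^d.
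\end{aligned}
\end{equation}

The point of the example is that midpoints can be attached free of charge to the two facets orthogonal to $\e_1$. It therefore pays to enlarge these facets.

\begin{lemma}\label{lb}
Let $c_0>0$ be small, let $b\in\mathbb N$ be large, and put $s=\lfloor c_0b^{1/3}\rfloor$. Every minimizer $A$ with
\[
n=2(b^2-s^2)b^{d-2}+(b+s)b^{d-2}
\]
vertices satisfies $\#((A-a)\triangle W_n)\ge sb^{d-1}/(4d)$ for all $a\in\Z^d$.
\end{lemma}

\begin{proof}
Take a box in $\Z^d$ with $b-s,\,b+s,\,b,\dots,b$ points along its sides, together with all adjacent midpoints. This set has $n$ vertices, and so
\begin{equation}\label{box}
\tfrac12P(A)\le d\,b^{d-1}-(d-2)s^2b^{d-3}.
\end{equation}
Let $A_0=A\cap\Z^d$, and let $r_k$ be the number of maximal runs of consecutive points of $A_0$ in direction $\e_k$. The perimeter of $A_0$ in $\Z^d$ is $2\sum r_k$. Let $t$ be the number of midpoints in $A$ with no neighbor in $A_0$. Exactly $\#A_0+r_1$ midpoints have a neighbor in $A_0$. Hence
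\[
n\le2\#A_0+r_1+t,\qquad \tfrac12P(A)\ge r_1+\dots+r_d+t.
\]

Suppose that the claim fails. Since $2\ell=b+O(1)$, some lattice cube with $b^d$ points contains at least $b^d-sb^{d-1}/(2d)$ points of $A_0$. Then $r_k\ge b^{d-1}-sb^{d-2}/(2d)$ for all $k$, and \eqref{box} forces $r_1+t\le b^{d-1}+sb^{d-2}/2$. It follows that
\[
\#A_0\ge b^d-\lfloor(s^2-s/4)b^{d-2}\rfloor .
\]
By Lemma \ref{cut}(c) for $\Z^d$ and by \eqref{daisy},
\[
\tfrac12P(A)\ge d\,b^{d-1}-(d-2)s^2b^{d-3}+\tfrac{d-2}4\,sb^{d-3}-Cs^4b^{d-4}-C.
\]
For small $c_0$ and large $b$ this contradicts \eqref{box}.
\end{proof}

\section{Upper bound}\label{sec:upper}

We return to a general periodic graph. Removing a whole layer from $Q(\ell\varphi)$ saves about $(d-1)/(\theta\ell)$ boundary edges per vertex. Our first lemma says that a removal which affects only a small part of the surface cannot save much more than $(d-2)/(\theta\ell)$ per vertex. The precise form of the error matters.

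\begin{lemma}[Holes]\label{holes}
Let $1\le\delta\le c\ell$ and $|h-\ell\varphi-\nu a|\le\delta$ for some $a\in\R^d$. Let $Q=Q(h)$, $S\subset Q$ and $e_S:=e(S,X\setminus Q)$. Then
\[
P(Q)-P(Q\setminus S)\le\frac{d-2}{\theta\ell}\,\#S+C\Big(\frac{\delta}{\ell^2}+\frac{e_S}{\ell^d}\Big)\#S+C\frac{e_S}{\ell}+C\delta^3\ell^{d-4}.
\]
\end{lemma}

\begin{proof}
The left-hand side equals $2e_S-P(S)$, so we may assume $P(S)\le2e_S$. It therefore suffices to prove the estimate, for all $S$, with $P(S)$ in place of $e_S$.

\step{Step 1: a vector field.}
In a simplex of the barycentric subdivision write $y=\sum_{k=0}^db_kc_{\Gamma_k}$. Put $s=b_{d-2}$, $t=b_{d-1}+b_d$ and $\Lambda=d+1$, and define
\[
\zeta(y):=\frac1Z\Big[(1+\Lambda t)\sum_{k\le d-3}b_kc_{\Gamma_k}+s\,c_{\Gamma_{d-2}}+b_{d-1}^2c_{\Gamma_{d-1}}+b_d^2c_{\Gamma_d}\Big],
\]
where $Z=(1+\Lambda t)(1-s-t)+s+b_{d-1}^2+b_d^2$ is the sum of the weights. Then $\zeta:W\to W$ is Lipschitz, and $\varphi_j-\nu_j\cdot\zeta(y)\le C(\varphi_j-\nu_j\cdot y)$ for all $j$. In the affine coordinates $b_1,\dots,b_d$ we compute
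\[
\dv\zeta=\frac{(d-3)(1+\Lambda t)+1+2t}{Z}+\frac{\Lambda st}{Z^2}+O(t^2)=d-2+t\big(d-\Lambda+(d-1)\Lambda s\big)+O(t^2).
\]
Hence $\dv\zeta\le d-2+Ct$ almost everywhere, and $\dv\zeta\le d-2$ where $s+t\le c_1$, for some $c_1>0$.

For a ridge $R=F_i\cap F_j$, let $U_R$ be the part of $\{s+t>c_1\}$ which lies in simplices with $\Gamma_{d-2}=R$. The faces $\Gamma_{d-2},\Gamma_{d-1},\Gamma_d$ of such a simplex contain $R$. Thus for $y\in U_R$, for all vertices $p$ of $R$ and for all $l\ne i,j$,
\begin{equation}\label{UR}
\psi_p(\zeta(y))\ge c,\qquad \varphi_l-\nu_l\cdot y\ge c,\qquad t\le C\max\{\varphi_i-\nu_i\cdot y,\ \varphi_j-\nu_j\cdot y\}.
\end{equation}
We extend $\zeta$ to $\R^d$ by composing it with the nearest point projection onto $W$.

\step{Step 2: bounded $\delta$.}
Let $f=f^\xi$ with $\xi(x)=\zeta((x-a)/\ell)$, and let $B=Q\setminus S$. By Lemma \ref{flux}(a), $1-f\le C/\ell$ on $\Theta(Q)$. Let $D$ be the sum of $1-f$ over the edges from $B$ to $S$. Then
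\begin{equation}\label{h1}
P(Q)-P(B)=e_S-e(B,S)\le\sum_S\dv f+CP(S)/\ell-D.
\end{equation}
In particular we have the crude bound
\begin{equation}\label{crude}
P(Q)-P(Q\setminus S)\le C\,\#S/\ell .
\end{equation}
Let $z_i(x)=h_i-u_i(x)$ be the depth of $x$ below the $i$-th facet. For an ordered pair $(i,j)$ such that $R=F_i\cap F_j$ is a ridge, let $S_{ij}$ be the set of $x\in S$ with $z_i(x)\le z_j(x)$ whose cell meets $a+\ell U_R$. Only $O(P(S))$ cells of $S^\sharp$ are not contained in $a+\ell W$. So Lemma \ref{flux}(b) and Step 1 give
\begin{equation}\label{h2}
\sum_S\dv f\le\frac{d-2}{\theta\ell}\#S+C\frac{P(S)}\ell+\frac C{\ell^2}\sum_{(i,j)}\sum_{x\in S_{ij}}(1+z_j(x)).
\end{equation}
By \eqref{sharp}, the vertices with $z_i(x)<J_0$ contribute $O(P(S)/\ell)$ to the last term. For the others, fix a small $\alpha>0$. For a power of two $z\le C\ell$, put
\begin{align*}
S^z&=\{x\in S_{ij}: z_i(x)\ge J_0,\ z\le z_j(x)<2z\},\\
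V^z&=\{v\in\Z^d:|v|\le\alpha\ell,\ \nu_i\cdot v=J_0,\ J_0\le\nu_j\cdot v\le z\}.
\end{align*}
For $z\ge C$ we have $\#V^z\ge c_\alpha z\ell^{d-2}$. If $x\in S^z$, then $x+V^z$ lies in a single layer, and it lies in $Q$ by \eqref{UR}. By \eqref{sharp}, at least half of it lies in $B$ as soon as
\[
z\ge z_0:=C_\alpha\big(1+P(S)\ell^{2-d}\big).
\]

If $x+v\in B$, consider the $R$-free path from $x+v$ to $x$. It stays within $C\alpha\ell$ of $x$, and $u_i,u_j$ do not increase along it. For small $\alpha$, \eqref{UR} shows that it stays in $Q$, and that $1-f\ge c(1-f_R)\ge c$ on its edges. One of these edges leads from $B$ to $S$. Counting the pairs $(x,v)$ gives $\#S^z\le C\alpha\ell D$ for $z\ge z_0$, with $C$ independent of $\alpha$.

Summing over powers of two, the sets $S^z$ with $z\ge z_0$ contribute at most $C\alpha D$ to \eqref{h2}. We fix $\alpha$ so that their total contribution is at most $D$. The remaining vertices contribute at most $Cz_0\#S/\ell^2$. With \eqref{h1} we obtain
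\begin{equation}\label{h3}
P(Q)-P(Q\setminus S)\le\frac{d-2}{\theta\ell}\#S+C\Big(\frac1{\ell^2}+\frac{P(S)}{\ell^d}\Big)\#S+C\frac{P(S)}\ell .
\end{equation}

\step{Step 3: general $\delta$.}
After a lattice translation and an increase of $\delta$ by a constant, we may assume $a=0$. Let $\ell'=\ell-C_0\delta$ with $C_0$ large. Starting from $B=Q\setminus S$, we fill $S$ by successively adding discrete polytopes $Q'\subset Q$ to which Step 2 applies with $\ell'$ in place of $\ell$. The cost of each addition is
\[
P(B\cup Q')-P(B)\le P(Q')-P(B\cap Q').
\]

For each ridge $R=F_i\cap F_j$ choose $a_R=C_0\delta c_R+O(\delta)$ with $\nu_l\cdot a_R=h_l-\ell'\varphi_l$ for $l=i,j$. For large $C_0$ we have $\nu_l\cdot a_R\le h_l-\ell'\varphi_l$ for all $l$. Hence $Q_R:=Q(\ell'\varphi+\nu a_R)\subset Q$. We first add the sets $Q_R$ and use \eqref{h3}. Lemma \ref{cut}(b) gives $P(S\cap Q_R)\le P(S)$, and hence $P(S\setminus Q_R)\le2P(S)$. So all the hole sets which occur have perimeter $O(P(S))$, and the total cost is within the claimed bound.

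Let $x\in Q$ lie in no $Q_R$. The indices $l$ with $z_l(x)\le C\delta$ are then not contained in any pair which defines a ridge. For small $\delta/\ell$ the corresponding facets of $W$ have a common point, so they meet in a face $\Gamma$ of dimension at most $d-3$. By the usual error bound for linear inequalities, $x$ is within $O(\delta)$ of $\ell\Gamma$. Thus only $O(\delta^3\ell^{d-3})$ vertices remain to be filled. Each of them is at bounded distance from $K(h)$. By Lemma \ref{poly}(a) it lies in a set $Q(h')\subset Q$ with $h'=\ell'\varphi+\nu a'+O(1)$ for some $a'$. By \eqref{crude}, adding these sets costs $O(\delta^3\ell^{d-4})$ in total.
\end{proof}

The second estimate concerns material outside a half-space. It says that an island with a small base is expensive.

\begin{lemma}[Islands]\label{island}
Let $0<\alpha\le1$ and $r\ge1/\alpha$. Let $S$ be an island on $H=H_i(k)$, $k\in\Z$, with
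\[
\#(S\cap\{u_i=k+1\})\le\theta\sigma_ir^{d-1},\qquad e(S,H)\le r^{d-1}/\alpha,\qquad E(S)\le\alpha r^{d-1}.
\]
Then
\[
\frac{d-1}{\theta r}\,\#S\le(1+C\alpha)E(S)+C_\alpha r^{d-2}.
\]
\end{lemma}

\begin{proof}
After a change of lattice basis we may assume $\nu_i=\e_d$. Write $E=E(S)$, and note that $P(S)\le C_\alpha r^{d-1}$. For $y\in\R^{d-1}$ let $g(y)$ be the length of the vertical section of $S^\sharp$ over $y$. Then $|\{g>0\}|\le CP(S)$ and $\#S\le\theta\int g+CP(S)$. Let $w=g*\chi$, where $\chi$ is a standard mollifier of radius $\alpha r$.

Let $\xi:\R^{d-1}\to F_i$ be smooth, and regard $\xi*\chi$ as a field on $\R^d$ independent of $x_d$. Its flow equals $1$ on $\Theta(H)$. Lemmas \ref{cut}(a) and \ref{flux}(b) give $\int w\dv\xi\le E+C_\alpha r^{d-2}$. The supremum over $\xi$ is the anisotropic total variation of $w$ for the Wulff shape $F_i$, which has volume $\sigma_i$. The Wulff inequality in $\R^{d-1}$ and the coarea formula therefore yield
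\begin{equation}\label{sob}
(d-1)\sigma_i^{1/(d-1)}\|w\|_{L^{(d-1)/(d-2)}}\le E+C_\alpha r^{d-2}.
\end{equation}

Call an edge \emph{bad} if it is $F_i$-free and belongs to $\Theta(H\cup S)$. By Lemma \ref{cut}(a) with $f=f_{F_i}$, there are at most $CE$ bad edges. Let $v\in\Z^{d-1}$. All but boundedly many cells of $S^\sharp$ over a given point remain outside $H$ when translated by $(v,-J_0)$. Such a translate lies in $S^\sharp$, unless one of the corresponding paths from Lemma \ref{path} contains a bad edge. Hence $\int(g-g(\cdot+v)-C)_+\le C(1+|v|)E$. Since $g$ is constant on unit cubes, the same holds for real $v$. Consequently
\[
\int(g-w-C)_+\le C\alpha rE .
\]

Let $\Omega=\{g>C'\}$ with $C'$ large, and consider the stack of cells over a unit cube in $\Omega$. It contains $\theta$ vertices of the layer $k+1$. We can join a vertex in its highest cell from $S^\sharp$ to each of them by a free path which stays at bounded distance from the stack. To do so, concatenate paths of bounded length from Lemma \ref{path}. So either all these $\theta$ vertices lie in $S$, or there is a bad edge near the stack. This shows that $|\Omega|\le\sigma_ir^{d-1}+CE\le(1+C\alpha)\sigma_ir^{d-1}$. By H\"older's inequality and \eqref{sob},
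\[
\int g\le C|\{g>0\}|+C\alpha rE+\int_\Omega w\le C_\alpha r^{d-1}+(1+C\alpha)\frac{rE}{d-1}.\qedhere
\]
\end{proof}

From now on $\gamma:=(d-2)/(d-1)$.

\begin{corollary}\label{tips}
For each $\Lambda>0$ there is $C_\Lambda$ with the following property. Let $n\ge2$, $\#B\le n$, $k_0\in\Z$ and $1\le i\le N$. Then there is an integer $k\in[k_0,k_0+C_\Lambda\log n]$ such that the island $S=B\setminus H_i(k)$ satisfies $E(S)\ge\Lambda(\#S)^\gamma-C_\Lambda$.
\end{corollary}

\begin{proof}
Let $m_k=\#(B\setminus H_i(k))$. Given $\eps\in(0,1)$, there is $k\in[k_0,k_0+C_\eps\log n]$ with $m_k-m_{k+J}\le\eps m_k$. Suppose that $E(S)\le\Lambda m_k^\gamma$ and that $m_k$ is large in terms of $\Lambda$ and $\eps$. Then Lemma \ref{island} applies with $\alpha=1$ and $r^{d-1}=C\eps m_k$. It gives $\eps^{-1/(d-1)}\le C(\Lambda+1)$, which is false for a suitable $\eps=\eps(\Lambda)$.
\end{proof}

These estimates already show that a minimizer is close to a discrete polytope.

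\begin{proposition}\label{rough}
Let $A$ be a minimizer with $n$ vertices, where $n$ is large, and let $\ell=\ell(n)$. After a translation of $A$ there is $h\in\Z^N$ such that
\[
\#(A\triangle Q(h))\le C\ell^{d-1},\qquad h=\ell\varphi+\eta_h+O(1),\qquad|\eta_h|\le C\ell^{1/2}.
\]
Moreover, both $P(A)$ and $P(Q(h))$ equal $d|W|\ell^{d-1}+O(\ell^{d-2})$.
\end{proposition}

\begin{proof}
Lemma \ref{cut}(c) and \eqref{count}, applied to $Q((\ell+C)\varphi)$, give
\begin{equation}\label{up}
P(A)\le d|W|\ell^{d-1}+C\ell^{d-2}.
\end{equation}
Let $w$ be the mollification of $1_{A^\sharp}$ at scale $\ell^{1/2}$. Then $\|w-1_{A^\sharp}\|_{L^1}\le C\ell^{d-1/2}$. Lemma \ref{flux}(b) gives $\int w\dv\xi\le(1+C\ell^{-1/2})P(A)$ for all smooth $\xi:\R^d\to W$. By the coarea formula, some set $\{w>t\}$ with $\ell^{-1/4}\le t\le1-\ell^{-1/4}$ has anisotropic perimeter at most $(1+o(1))d|W|\ell^{d-1}$. This set differs from $A^\sharp$ by a volume $o(\ell^d)$. By \eqref{fmp} we may thus assume that $\#(A\triangle W_n)\le\omega^2\ell^d$, where $\omega\to0$ and $\omega\ell\to\infty$.

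Choose integers $k_i^\pm$ with $\omega\ell\le\pm(k_i^\pm-\ell\varphi_i)\le2\omega\ell$ such that the layers $\{u_i=k\}$ with $|k-k_i^\pm|\le J$ contain only $o(\ell^{d-1})$ vertices of $A\triangle W_n$. Fix a small $\eps>0$ and put $r=(1-\eps)\ell$. Let $h_i$ be the least integer $k\ge k_i^-$ for which $A\cap Q(k^+)$ has at most $\theta\sigma_ir^{d-1}$ vertices in $\{u_i=k+1\}$. Then $h_i\le k_i^+$, so $h=\ell\varphi+o(\ell)$. Write $Q=Q(h)$.

Intersect $A$ successively with the half-spaces $H_i(k_i^+)$, and then with the $H_i(h_i)$. Each island $S$ which is cut off satisfies
\[
E(S)\ge(1+\tfrac\eps2)\frac{d-1}{\theta\ell}\#S-C_\eps\ell^{d-2}.
\]
Indeed, take $\alpha$ small in terms of $\eps$. If $E(S)\le\alpha r^{d-1}$, this is Lemma \ref{island}. Otherwise it follows from $\#S=o(\ell^d)$.

By the choice of $h_i$, each layer $\{u_i=k\}$ with $h_i-J\le k\le h_i$ contains at most $C\eps\ell^{d-1}$ vertices of $Q\setminus A$. Hence $e(Q\setminus A,X\setminus Q)\le C\eps\ell^{d-1}$. We apply Lemma \ref{holes} with $\ell_h$ in place of $\ell$ and with $\delta=1+|\eta_h|$. For a small fixed $\eps$ it gives
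\[
P(A\cap Q)\ge P(Q)-\frac{d-3/2}{\theta\ell}\#(Q\setminus A)-C\ell^{d-2}-o(|\eta_h|^2\ell^{d-3}).
\]
Put $\Phi(B)=P(B)-\frac{d-1}{\theta\ell}\#B$. By Lemma \ref{cut}(b), the last two displays imply
\[
\Phi(A)\ge\Phi(Q)+c\,\#(A\triangle Q)/\ell-C\ell^{d-2}-o(|\eta_h|^2\ell^{d-3}).
\]
On the other hand, \eqref{count} and Lemma \ref{poly}(b) give
\begin{gather*}
\Phi(Q)\ge|W|\ell^{d-1}+c|\eta_h|^2\ell^{d-3}-C(\ell_h-\ell)^2\ell^{d-3}-C\ell^{d-2},\\
|\ell_h-\ell|\le C\big(\#(A\triangle Q)\ell^{1-d}+|\eta_h|^2/\ell+1\big).
\end{gather*}
Since also $\ell_h-\ell=o(\ell)$, the term containing $(\ell_h-\ell)^2$ can be absorbed. By \eqref{up} we have $\Phi(A)\le|W|\ell^{d-1}+C\ell^{d-2}$. We conclude that
\[
\#(A\triangle Q)/\ell+|\eta_h|^2\ell^{d-3}\le C\ell^{d-2},\qquad \ell_h=\ell+O(1),
\]
and the assertions on the perimeters follow. A further lattice translation makes $a_h$ bounded.
\end{proof}

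It remains to improve $\ell^{1/2}$ to $\ell^{1/3}$. We work with the functional
\[
G(B):=P(B)-\lambda\#B,\qquad\lambda:=\frac{d-2}{\theta\ell},
\]
which turns out to be almost insensitive to deformations. For an island $S$ on a half-space $H_i(k)$ we put $G_i(S):=E(S)-\lambda\#S$.

We need one more flow for each facet. Fix $i$, and abbreviate $F=F_i$ and $\tau=\tau_i$. Write points as $x=\ell c_F+y+s\tau$ with $y\in\nu_i^\perp$. We call $s$ the \emph{height} of $x$, and we call the sets $x+\Z\tau$, $x\in X$, \emph{columns}. Each column meets each layer $\{u_i=k\}$ exactly once. For $j\ne i$ let
\[
\alpha_j:=\varphi_j-\nu_j\cdot c_F>0,\qquad l_j(y):=\frac{\nu_j\cdot y}{\alpha_j},\qquad\|y\|:=\max_{j\ne i}l_j(y),
\]
so that $F=c_F+\{\|y\|\le1\}$. The discrete analogues of this gauge and its sublevel sets are
\[
\rho(x):=\max_{j\ne i}\frac{u_j(x)-\ell\nu_j\cdot c_F}{\alpha_j}=\|y\|+O(1+|s|),\qquad T_i(r):=\{x\in X:\rho(x)\le r\}.
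\]
Let $f_i$ be the flow of the field
\[
\xi(x):=c_F+\frac{y}{\max\{\ell/2,\|y\|\}}\in F .
\]
This field has Lipschitz constant $O(1/\ell)$. Its divergence is $2(d-1)/\ell$ for $\|y\|<\ell/2$ and $(d-2)/\|y\|$ for $\|y\|>\ell/2$. The flow $f_i$ is invariant under $\tau$, and it equals $1$ on every edge along which $u_i$ increases.

\begin{lemma}[Layers]\label{layers}
Let $1\le\Delta=O(\ell^{1/2})$ and $3\ell/4\le r\le\ell$. The following statements hold, with constants that depend on the implied constants in the hypotheses.
\begin{itemize}
\item[(a)] Let $U$ contain at most one vertex of each column. Suppose that it meets all columns with $\|y\|\le r-O(\Delta)$ and none with $\|y\|\ge r+O(\Delta)$. Then
\[
\sum_U\dv f_i=(d-1)\sigma_ir^{d-2}+O(\Delta\ell^{d-3}),\qquad\#U=\theta\sigma_ir^{d-1}+O(\Delta\ell^{d-2}).
\]
\item[(b)] Let $T=\bigcap_{j\ne i}H_j(k_j)$ with $k_j=\ell\nu_j\cdot c_F+r\alpha_j+O(\Delta)$, for instance $T=T_i(r)$. The sum of $1-f_i$ over the edges of $\Theta(T)$ which start in a given layer $\{u_i=k\}$ at height $O(\Delta)$ is $O(\ell^{d-3})$.
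\item[(c)] If $h\in\Z^N$ and $h=\ell\varphi+O(\Delta)$, then
\[
G(Q(h+\e_i))-G(Q(h))=\sigma_i\ell^{d-2}+O(\ell^{d-3}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega\subset\nu_i^\perp$ be convex with diameter $O(\ell)$, and let $U_\Omega$ consist of one vertex from each column with $y\in\Omega$. Apply Lemma \ref{flux}(b) and \eqref{sharp} to a prism over $\Omega$, divide by its height, and let the height tend to infinity. This gives
\begin{equation}\label{prism}
\sum_{U_\Omega}\dv f_i=\frac1{|\nu_i|}\int_\Omega\dv\xi+O(\ell^{d-3}),\qquad\#U_\Omega=\frac{\theta\,\mathcal H^{d-1}(\Omega)}{|\nu_i|}+O(\ell^{d-2}).
\end{equation}
For (a), take $\Omega=\{\|y\|\le r\}$. The sets of columns met by $U$ and by $U_\Omega$ differ in $O(\Delta\ell^{d-2})$ elements, and $\dv f_i=O(1/\ell)$.

In (b), each edge leaves some $H_j(k_j)$. At its midpoint both $l_j(y)$ and $\|y\|$ equal $r+O(\Delta)$. Lemma \ref{flux}(a) gives
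\[
1-f_i\le C\big(1-l_j(y)/\|y\|\big)=O(\Delta/\ell).
\]
The middle term vanishes unless $l_{j'}(y)>l_j(y)$ for some $j'$. In that case $l_j$ and $l_{j'}$ are distinct linear forms whose ratio at $y$ is $1+o(1)$, so they are linearly independent. For fixed $j$ and a fixed layer, $l_j(y)$ is determined up to $O(1)$, while $l_{j'}(y)=r+O(\Delta)$. There are only $O(\Delta\ell^{d-3})$ such edges, and they contribute $O(\Delta^2\ell^{d-4})=O(\ell^{d-3})$.

For (c), let $U=Q(h+\e_i)\setminus Q(h)$. Along an edge from $Q(h)$ to $U$ the function $u_i$ increases. An edge from $U$ to the complement of $Q(h+\e_i)$ either increases $u_i$ or leaves $\bigcap_{j\ne i}H_j(h_j)$. So (b) with $r=\ell$ gives
\[
P(Q(h+\e_i))-P(Q(h))=\sum_U\dv f_i+O(\ell^{d-3}).
\]
Let $\Omega$ be the set of $y$-coordinates of the $i$-th facet of $K(h)$. The columns of $U$ and $U_\Omega$ agree up to $O(\ell^{d-2})$ exceptions. By \eqref{prism}, the difference in (c) equals
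\[
\frac1{|\nu_i|}\int_\Omega\Big(\dv\xi-\frac{d-2}\ell\Big)+O(\ell^{d-3}).
\]
With $\{\|y\|\le\ell\}$ in place of $\Omega$, the main term would be $\sigma_i\ell^{d-2}$. The symmetric difference of the two sets has measure $O(\Delta\ell^{d-2})$, and the integrand is $O(\Delta/\ell^2)$ on it. This proves (c).
\end{proof}

We can now carry out the comparison described in the introduction.

\begin{proposition}\label{key}
In Proposition \ref{rough} one has $|\eta_h|\le C\ell^{1/3}$.
\end{proposition}

\begin{proof}
Suppose that $\delta:=|\eta_h|$ satisfies $\delta/\ell^{1/3}\to\infty$ along a sequence of minimizers $A$. We will split $A$ into a polytope and $N$ islands, modify these pieces, and reassemble them into a better competitor. We use small constants $\kappa,\eps$ and a large constant $C_1$, which are fixed in Step 6. Terms written as $o(\cdot)$, $O(\Delta\ell^{d-3})$ or $O(\Delta\ell^{d-2})$ may depend on them, but the constants $C$ and $c$ do not.

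\step{Step 1: removing protrusions.}
Let $\Lambda$ be the constant specified at the end of Step 5, which depends only on the graph. Apply Corollary \ref{tips} and Lemma \ref{cut}(b) to each facet in turn. We find $h^+\in\Z^N$ with $0\le h_i^+-h_i\le C\log\ell$ such that $A_1=A\cap Q(h^+)$ and $m=\#(A\setminus A_1)$ satisfy
\begin{equation}\label{k1}
G(A_1)\le G(A)-\Lambda m^\gamma+\lambda m+C .
\end{equation}
Note that $m\le\#(A\triangle Q(h))\le C\ell^{d-1}$, independently of $\Lambda$.

\step{Step 2: filling the core.}
The sequence $v_k=\ell^{1-d}\#(Q(h-kJ\mathbf 1)\setminus A)$, $k\ge0$, is bounded and nonincreasing. Let $k_*=\lceil\ell^{1/3}\rceil$. There is $k<2k_*$ with
\[
v_k-v_{k+1}\le\eps v_k^2+\frac1{\eps k_*^2}.
\]
Otherwise $1/v_k$ would grow by at least $\eps$ in each of the first $k_*$ steps, so that $v_{k_*}\le1/(\eps k_*)$, and the next $k_*$ steps would make $v_{2k_*}$ negative. For such a $k$ put
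\[
M=kJ,\qquad h^-=h-M\mathbf 1,\qquad S=Q(h^-)\setminus A,\qquad\Delta^2=\delta^2+\ell^{2-d}\#S.
\]
Then $\Delta\le C\ell^{1/2}$ and $M\le C\ell^{1/3}=o(\delta)$. Moreover,
\begin{equation}\label{small}
\Delta\ell^{d-3}=o(\Delta^4\ell^{d-4}).
\end{equation}
We have $e_S\le C(v_k-v_{k+1})\ell^{d-1}$ and $v_k\le\Delta^2/\ell$. Lemma \ref{holes} therefore gives
\begin{equation}\label{k2}
G(Q(h^-))\le G(A\cap Q(h^-))+C\eps\Delta^4\ell^{d-4}+O(\Delta\ell^{d-3}).
\end{equation}
Since $\#S\le C\ell^{d-1}$, it also gives $P(Q(h^-))\le P(A\cap Q(h^-))+C\ell^{d-2}$.

\step{Step 3: detaching the islands.}
Intersect $A_1$ successively with $H_i:=H_i(h_i^-)$ for $i=1,\dots,N$, and let $S_i$ be the island on $H_i$ removed in the $i$-th cut. It occupies at most $C\ell^{1/3}$ layers next to $H_i$, at heights $O(\delta)$, and $\|y\|\le\ell+C\delta$ on it. By Lemma \ref{cut}(b) and \eqref{k2},
\begin{equation}\label{k3}
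\begin{gathered}
\#Q(h^-)+\sum_i\#S_i=n-m+\#S,\\
G(Q(h^-))+\sum_iG_i(S_i)\le G(A_1)+C\eps\Delta^4\ell^{d-4}+O(\Delta\ell^{d-3}).
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{k4}
D_{f_i}(H_i\cup S_i)\le C\ell^{d-2},\qquad E(S_i)\le C\ell^{1/3}\ell^{d-2}.
\end{equation}
The set $S_i$ differs from the $M$ full layers $Q(h^-+M\e_i)\setminus Q(h^-)$ in at most $\#(A\triangle Q(h))+CM^2\ell^{d-2}\le C\ell^{d-1}$ vertices. Lemma \ref{layers}(a) thus gives
\[
\sum_{S_i}\dv f_i=(d-1)M\sigma_i\ell^{d-2}+O(\ell^{d-2}).
\]
On the other hand, by Proposition \ref{rough}, Step 2 and Lemma \ref{layers}(a),(c),
\begin{align*}
\sum_iE(S_i)\le P(A)-P(A\cap Q(h^-))&\le P(Q(h))-P(Q(h^-))+C\ell^{d-2}\\
&\le(d-1)M\ell^{d-2}\sum_i\sigma_i+C\ell^{d-2}.
\end{align*}
Now \eqref{k4} follows from Lemma \ref{cut}(a).

\step{Step 4: trimming the islands.}
We make the islands narrow enough to fit on a deformed polytope. Let $r_0=\ell-C_1\Delta$, $S_i'=S_i\cap T_i(r_0)$ and $S_i''=S_i\setminus S_i'$. An edge of $\Theta(H_i\cup S_i')$ on which $f_i<1$ either belongs to $\Theta(H_i\cup S_i)$, or starts in $S_i'$ and leaves $T_i(r_0)$. By Lemma \ref{layers}(b),
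\begin{equation}\label{k5}
D_{f_i}(H_i\cup S_i')\le D_{f_i}(H_i\cup S_i)+O(\Delta\ell^{d-3}).
\end{equation}
On $S_i''$ we have $\|y\|=\ell+O(\Delta)$, so $\#S_i''\le\ell^{1/3}\,O(\Delta\ell^{d-2})=o(\Delta^2\ell^{d-2})$. Also $e(S_i',S_i'')\le C\ell^{1/3}\ell^{d-2}$ and $e(S_i'',H_i)=O(\Delta\ell^{d-2})$. With \eqref{k4} and $E(S_i')\ge0$ this gives
\[
P(S_i'')=E(S_i)-E(S_i')+2e(S_i',S_i'')+2e(S_i'',H_i)=O(\Delta\ell^{d-2}).
\]
Near $S_i''$ we have $\dv\xi=(d-2)/\ell+O(\Delta/\ell^2)$. Since $\Delta^2\le C\ell$, Lemma \ref{flux}(b) and \eqref{sharp} yield $\sum_{S_i''}\dv f_i=\lambda\#S_i''+O(\Delta\ell^{d-3})$. By Lemma \ref{cut}(a) and \eqref{k5},
\begin{equation}\label{k6}
G_i(S_i')\le G_i(S_i)+O(\Delta\ell^{d-3}),\qquad\#S_i'=\#S_i-o(\Delta^2\ell^{d-2}).
\end{equation}

\step{Step 5: replacing a full layer by a smaller one.}
This step produces the gain. It concerns only the facet $i=1$, and we write $\tau=\tau_1$ and $f=f_1$.

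First slide the vertices of $S_1'$ down their columns until they rest on $H_1$. This does not increase $E$. Indeed, each $\tau$-orbit of edges joins two (possibly equal) columns, and for given occupation numbers it contains the fewest boundary edges when both columns are filled from below. The cardinality and the sum of $\dv f$ are unchanged. Let $Z$ be the union of $H_1$ and the new island. Then $Z\subset Z+\tau$, and $D_f(Z)\le C\ell^{d-2}$ by Lemma \ref{cut}(a), \eqref{k4} and \eqref{k5}.

For $r\in[\ell-2\kappa\Delta^2,\ell-\kappa\Delta^2]$ put
\[
Z_r=Z\cup\big((Z+\tau)\cap T_1(r)\big).
\]
If $\kappa$ is small and $n$ is large, then $3\ell/4\le r\le r_0$. Consider an edge of $\Theta(Z_r)$ starting at $x$. If $x\in H_1$, then $f=1$ on it. If $x\notin T_1(r)$, it belongs to $\Theta(Z)$. If $x\in T_1(r)$, it belongs to $\Theta(T_1(r))$ or to $\Theta(Z)+\tau$. In this classification, an edge of $\Theta(Z)$ starting at $x$ is used twice only if $\rho(x+\tau)\le r<\rho(x)$. This confines $r$ to an interval of bounded length. By averaging over $r$ and by Lemma \ref{layers}(b), we find $r$ with
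\[
D_f(Z_r)\le D_f(Z)+\frac{C\ell^{d-2}}{\kappa\Delta^2}+C\ell^{1/3}\ell^{d-3}= D_f(Z)+O(\Delta\ell^{d-3}).
\]
Here we used $\Delta^3\ge\ell$.

Lemma \ref{layers}(a) applies to $U=Z_r\setminus Z$. By Lemma \ref{cut}(a), adding $U$ to the island increases $G_1$ by at most
\[
\sigma_1\Big((d-1)r^{d-2}-\frac{d-2}{\ell}r^{d-1}\Big)+O(\Delta\ell^{d-3})\le\sigma_1\ell^{d-2}-c\kappa^2\Delta^4\ell^{d-4}+O(\Delta\ell^{d-3}),
\]
because the function of $r$ in parentheses has a nondegenerate maximum at $r=\ell$. In exchange we remove one layer from the core, replacing $h^-$ by $h^0:=h^--\e_1$. By Lemma \ref{layers}(c), this lowers $G$ by $\sigma_1\ell^{d-2}+O(\ell^{d-3})$. By Lemma \ref{layers}(a), the two operations together change the number of vertices by at most $(C\kappa+o(1))\Delta^2\ell^{d-2}$.

Finally we put back the $m$ vertices removed in Step 1. For $m'\le c\ell^{d-1}$, add one vertex on top of each of the $m'$ columns with the smallest $\|y\|$. The number of boundary edges changes only in the $\tau$-orbits which join one of these columns to a column not among them, and by at most one in each. So $E$ grows by at most $C(m')^\gamma$. After a bounded number of repetitions we have added exactly $m$ vertices at a cost of at most $\Lambda m^\gamma$. This defines $\Lambda$.

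Let $\widetilde S_1$ be the resulting island on $H_1$, and let $\widetilde S_i=S_i'$ for $i\ge2$. Then $\widetilde S_i\subset T_i(r_0)$ for all $i$. For $h'\in\Z^N$ put
\[
\mathcal V(h')=\#Q(h')+\sum_i\#\widetilde S_i,\qquad\mathcal G(h')=G(Q(h'))+\sum_iG_i(\widetilde S_i).
\]
Combining this step with \eqref{k1}, \eqref{small}, \eqref{k3} and \eqref{k6}, we obtain
\begin{equation}\label{k7}
\begin{gathered}
|\mathcal V(h^0)-n-\#S|\le(C\kappa+o(1))\Delta^2\ell^{d-2},\\
\mathcal G(h^0)\le G(A)-\big(c\kappa^2-C\eps-o(1)\big)\Delta^4\ell^{d-4}.
\end{gathered}
\end{equation}

\step{Step 6: deforming the core and reassembling.}
Let $\eta=\eta_{h^0}$, so that $|\eta|=(1+o(1))\delta$. Since the $\sigma_i$ are rational, $\Z^N\cap\ker L$ is a lattice of full rank in $\ker L$. Let $C_2$ be a large constant. For $0\le t\le C_2\Delta/\delta$ we can choose $h(t)\in\Z^N$ with
\[
h(t)=h^0+(t-1)\eta+O(1),\qquad L(h(t))=L(h^0).
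\]
Pass from $h^0$ to $h(t)$ in $O(\Delta)$ unit steps. Lemma \ref{layers}(c) gives
\begin{equation}\label{k8}
\mathcal G(h(t))=\mathcal G(h^0)+O(\Delta\ell^{d-3}).
\end{equation}
In the region considered, the differential of $h'\mapsto|K(h')|$ is $\ell^{d-1}L+O(\Delta\ell^{d-2})$. So the rounding error in $h(t)$, which lies in $\ker L$, changes the volume by $O(\Delta\ell^{d-2})$. From \eqref{count2}, Lemma \ref{poly}(b) and $\ell_{h^0}=\ell+O(\ell^{1/3})$ we get
\begin{equation}\label{k9}
\mathcal V(h(t))=\mathcal V(h^0)+\theta(1-t^2)q(\eta)\ell^{d-2}+O(\Delta\ell^{d-2}).
\end{equation}

By the definition of $\Delta$ we have $c\Delta^2\ell^{d-2}\le\#S+\theta q(\eta)\ell^{d-2}\le C\Delta^2\ell^{d-2}$. In view of \eqref{k7}, we can fix $\kappa$ so small that the main part of \eqref{k9} exceeds $n+c\Delta^2\ell^{d-2}$ at $t=0$. We fix $C_2$ so large that it is less than $n$ at $t=C_2\Delta/\delta$. We also fix $\eps$ so that $C\eps\le c\kappa^2/2$ in \eqref{k7}. None of these choices depends on $C_1$. The main part of \eqref{k9} is continuous in $t$, so for some $t$ the vector $h'=h(t)$ satisfies
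\[
n\le\mathcal V(h')\le n+O(\Delta\ell^{d-2}).
\]

Translate $\widetilde S_i$ by $(h_i'-h_i^-)\tau_i$. It becomes an island on $H_i(h_i')$ with the same energy. For $j\ne i$ its vertices satisfy
\[
u_j\le\ell\varphi_j-C_1\alpha_j\Delta+CC_2\Delta\le h_j'-J,
\]
provided that $C_1$ is large in terms of $C_2$. Hence the translated islands are pairwise disjoint, and all neighbors of the $i$-th island in $H_i(h_i')$ lie in $Q(h')$. Let $B$ be the union of $Q(h')$ and the translated islands. Then $\#B=\mathcal V(h')\ge n$ and $G(B)\le\mathcal G(h')$. By \eqref{small}, \eqref{k7} and \eqref{k8},
\[
P(B)=G(B)+\lambda\#B\le P(A)-\big(c\kappa^2/2-o(1)\big)\Delta^4\ell^{d-4}.
\]
Since $d\ge3$, we have $\Delta^4\ell^{d-4}\to\infty$. This contradicts Lemma \ref{cut}(c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{structure}]
We may assume that $n$ is large. By Propositions \ref{rough} and \ref{key}, a translate of any minimizer differs from $Q(h)$ in $O(\ell^{d-1})$ vertices, where $h=\ell\varphi+O(\ell^{1/3})$. The sets $Q(h)$ and $X\cap K(h)$ also differ in $O(\ell^{d-1})$ vertices. Together with the formula for $P(A)$ in Proposition \ref{rough}, this proves Theorem \ref{structure}.

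The sets $X\cap K(h)$ and $W_n$ differ in $O(\ell^{d-1+1/3})=O(n^{1-2/(3d)})$ vertices, which gives Theorem \ref{main}(i). Part (ii) is Lemma \ref{lb}, since there $n\sim2b^d$ and $sb^{d-1}\sim c_0b^{d-2/3}$.
\end{proof}

\end{document}
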